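\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norme}[1]{\left\Vert #1\right\Vert}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title{The Vlasov--Poisson system with a magnetic field:\\ propagation of moments by Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rege's theorem on the propagation of velocity moments for the three-dimensional Vlasov--Poisson system with a uniform magnetic field. The space-time $L^2$ bound on the density, which Wang and Wu recently obtained from Serre's compensated integrability, is derived here from Plancherel's theorem and the Cauchy--Schwarz inequality. One linear Gr\"onwall inequality then propagates every moment. The proof covers all orders $k>2$ and bounded non-uniform magnetic fields.
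\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+(E+v\wedge B)\cdot\nabla_v f=0,\\
&E=-\nabla K\star\rho,\qquad K(x)=\frac{1}{4\pi|x|},\qquad \rho(t,x)=\int_{\R^3}f(t,x,v)\,dv,\\
&f(0,x,v)=f^{in}(x,v)\ge 0,
\end{aligned}
\right.
\end{equation}
for $t\geq 0$ and $x,v\in\R^3$. The unknown $f$ is the phase-space density of a gas of charged particles, $\rho$ is its charge density and $E$ is the electric field it creates. The magnetic field $B$ is prescribed. Our main example is the uniform field $B=(0,0,\omega)$, but we only assume
\begin{equation}\label{hypB}
B\in C^1(\R_+\times\R^3;\R^3),\qquad \omega:=\norme{B}_\infty<\infty .
\end{equation}

When $B=0$, global weak solutions go back to Arsenev \cite{Ar}. Large classical solutions were obtained by Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc} through a study of the characteristics. Lions and Perthame \cite{LP} propagated the velocity moments of order $k>3$, and Pallard \cite{Pa} reached $k>2$.

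Rege \cite{Re1} proved the Lions--Perthame theorem for a uniform magnetic field. His proof integrates along helices, applies the Calder\'on--Zygmund inequality, separates short and long times, and is restarted every half cyclotron period to avoid singularities. Fields depending only on time were treated in \cite{Re2}. Space-dependent fields were treated in \cite{BGIJ}, in two dimensions and for a screened interaction in three.

The shortest route we know of is more recent. Wang \cite{Wa} showed, for $B=0$, that $\rho\in L^2((0,T)\times\R^3)$, and deduced from this the propagation of the moments of order $2<k\le3$. Wu \cite{Wu} extended the bound to a class of forces containing $v\wedge B$. He reached every $k>2$ by alternating moment estimates with weighted density estimates, passing through the orders $3$ and $5$. Both authors bound from below the determinant of a mass--momentum tensor and then apply Serre's compensated integrability inequality \cite{Se1,Se2}. That inequality is a substantial theorem, proved by optimal transport, or by the Alexandrov--Bakelman--Pucci method \cite{Ph}.

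We keep from \cite{Wa,Wu} the idea of aiming at $\rho\in L^2_{t,x}$, and we simplify both the proof of this bound and its use.

First, we prove the bound directly. We follow the free flow for a short time, treat the whole Lorentz force as a source, and apply Plancherel's theorem. This is a velocity averaging argument in the sense of \cite{GLPS,DL1}. More precisely, the use of the Fourier transform in $(x,v)$ along the lines $s\mapsto(\xi,s\xi)$ is taken from Bouchut and Desvillettes \cite{BD}. Averaging lemmas usually concern bounded velocities. What we add is a velocity cut-off that depends on the frequency, $|v|\le|\xi|^{4/5}$, which allows the kinetic energy to control the full density.

Second, no iteration on the order is needed, because the moment $M_k$ of any order $k>2$ satisfies $M_k'\le C\norme{\rho}_2^{2/3}M_k$. This is the counterpart for moments of the inequality $\norme{E}_\infty\le C\norme{\rho}_2^{2/3}\norme{\rho}_\infty^{1/3}$, which is used in \cite{Wu} to control the velocity support of classical solutions.

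The results are stated in Section~\ref{sec:res}, and Section~\ref{sec:prel} collects three standard facts. Section~\ref{sec:proof} contains the whole a priori estimate. The routine construction of the solution by approximation is written out in the Appendix.

\section{Results}\label{sec:res}

We write $\norme{\cdot}_p$ for the $L^p$ norm in $x$ or in $(x,v)$. For $g=g(x,v)\ge0$ and $k\geq0$, set
\[
m_k(g)(x)=\int|v|^kg\,dv,\qquad M_k(g)=\iint|v|^kg\,dx\,dv .
\]
The initial energy is $\mathcal E_{in}=\frac12M_2(f^{in})+\frac12\norme{E(0)}_2^2$. Solutions are understood as in \cite{Re1}.

\begin{definition}
A weak solution is a function $f\ge0$ in $L^\infty(\R_+;L^1\cap L^2(\R^6))$ such that $|v|^2f\in L^\infty(\R_+;L^1(\R^6))$ and
\[
\partial_tf+\Div_x(vf)+\Div_v\big((E+v\wedge B)f\big)=0
\]
in the sense of distributions, with $E=-\nabla K\star\rho$.
\end{definition}

\subsection{Main result}

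\begin{theorem}[Propagation of moments]\label{thm:main}
Assume \eqref{hypB}. Let $k_0>2$ and let $f^{in}\in L^1\cap L^\infty(\R^6)$ be nonnegative with $M_{k_0}(f^{in})<\infty$. Then \eqref{sys} has a weak solution
\[
f\in C(\R_+;L^p(\R^6))\cap L^\infty(\R_+;L^p(\R^6))\qquad(1\le p<\infty)
\]
with $f(0)=f^{in}$ such that, for all $t\ge0$,
\begin{equation}\label{eq:main}
M_k(f(t))\le C\quad(0\le k\le2),\qquad M_k(f(t))\le e^{C(1+t)}M_k(f^{in})\quad(2<k\le k_0).
\end{equation}
The constant $C$ depends only on $k$, $\omega$, $\norme{f^{in}}_1$, $\norme{f^{in}}_\infty$ and $\mathcal E_{in}$.
\end{theorem}

\begin{remark}
Taking $B=(0,0,\omega)$, $k_0>3$ and $0\le t\le T$ gives the main theorem of \cite{Re1}, with the dependence of the constant stated there. The wider range of $k_0$ and $B$ costs nothing in our proof. We do not claim it as new, since the moment bounds of \cite{Wu} cover it, and hold moreover for every bounded weak solution with bounded mass and kinetic energy.
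\end{remark}

\subsection{Additional result}

The key estimate holds for an arbitrary force, so we state it separately. Its hypothesis is that, for some $A>0$ and at all times considered,
\begin{equation}\label{H}
0\le f\le A,\qquad \iint(1+|v|^2)f(t,x,v)\,dx\,dv\le A .
\end{equation}

\begin{proposition}[Density estimate]\label{prop:density}
Let $F=F(t,x,v)$ and $\nabla_vF$ be continuous. Let $f\in C^1_c([0,T]\times\R^6)$ satisfy \eqref{H} and
\[
\partial_tf+v\cdot\nabla_xf+\Div_v(Ff)=0 .
\]
Set $D(t)=\iint|F|^2f\,dx\,dv$. Then, for every $\varepsilon>0$,
\begin{equation}\label{eq:density}
\int_0^T\norme{\rho(t)}_2^2\,dt\le C(A,\varepsilon)(1+T)+\varepsilon\int_0^TD(t)\,dt .
\end{equation}
\end{proposition}

\section{Preliminaries}\label{sec:prel}

The first lemma is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} for the kernels $K$ and $\nabla K$.

\begin{lemma}\label{lem:HLS}
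For functions $g$ on $\R^3$, one has $\norme{K\star g}_6\le C\norme{g}_{6/5}$ and
\[
\norme{\nabla K\star g}_r\le C(r)\norme{g}_q,\qquad \frac1q=\frac13+\frac1r,\quad \frac32<r<\infty .
\]
\end{lemma}

The second is the usual interpolation inequality for moments, as used in \cite{LP}.

\begin{lemma}\label{lem:interp}
If $0\le g\le A$ and $0\le j<k$, then
\[
\norme{m_j(g)}_{\frac{k+3}{j+3}}\le C(A)\,M_k(g)^{\frac{j+3}{k+3}} .
\]
In particular, \eqref{H} implies $\norme{\rho(t)}_q\le C(A)$ for $1\le q\le5/3$.
\end{lemma}

\begin{proof}
Splitting the integral at $|v|=R$ gives $m_j\le\frac{4\pi}{3}AR^{j+3}+R^{j-k}m_k$. Take $R=m_k(x)^{1/(k+3)}$, raise to the power $\frac{k+3}{j+3}$ and integrate in $x$. For the last claim, take $(j,k)=(0,2)$ and interpolate with $L^1$.
\end{proof}

Lemmas \ref{lem:HLS} and \ref{lem:interp} show that $\mathcal E_{in}<\infty$ under the assumptions of Theorem~\ref{thm:main}.

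The third lemma provides approximate solutions. Fix an even function $0\le\chi\in C_c^\infty(\R^3)$ with integral $1$, and let $\chi_n(x)=n^3\chi(nx)$. The \emph{regularized system} is \eqref{sys} with the electric field replaced by
\[
E=-\nabla K\star\chi_n\star\rho .
\]
Since $\norme{\chi_n\star\rho}_q\le\norme{\rho}_q$, this field obeys the bounds of Lemma~\ref{lem:HLS} uniformly in $n$.

\begin{lemma}\label{lem:reg}
For $0\le f^{in}\in C_c^\infty(\R^6)$, the regularized system has a global solution, which belongs to $C^1_c([0,T]\times\R^6)$ for every $T$. It satisfies \eqref{H} for all $t\geq0$, with $A$ depending only on upper bounds for $\norme{f^{in}}_1$, $\norme{f^{in}}_\infty$ and $M_2(f^{in})$.
\end{lemma}

The classical proof is recalled in the Appendix.

\section{Proof of propagation of moments}\label{sec:proof}

Subsections \ref{ssec:rep} and \ref{ssec:control} prove Proposition~\ref{prop:density}, and we work there under its assumptions. Subsections \ref{ssec:gronwall} and \ref{ssec:end} deduce Theorem~\ref{thm:main}.

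\subsection{A representation formula for $\hat\rho$}\label{ssec:rep}

We use the Fourier transforms
\[
\hat g(\xi,v)=\int e^{-ix\cdot\xi}g(x,v)\,dx,\qquad
\tilde g(\xi,\eta)=\int e^{-iv\cdot\eta}\hat g(\xi,v)\,dv .
\]
Extend the solution to $t<0$ by free transport, that is, $f(t,x,v)=f(0,x-tv,v)$ and $F=0$. Then \eqref{H} still holds, and $D(t)=0$ for $t<0$. Write $G=Ff$. For $t\in[0,T]$, $s\ge0$ and $s\neq t$, the equation and an integration by parts give
\[
\frac{d}{ds}\iint e^{-i\xi\cdot(x+sv)}f(t-s,x,v)\,dx\,dv
=is\,\xi\cdot\iint e^{-i\xi\cdot(x+sv)}G(t-s,x,v)\,dx\,dv .
\]
Therefore, for every $s\ge0$,
\begin{equation}\label{eq:rep}
\hat\rho(t,\xi)=\tilde f(t-s,\xi,s\xi)-i\int_0^s\sigma\,\xi\cdot\tilde G(t-\sigma,\xi,\sigma\xi)\,d\sigma .
\end{equation}
This is the Fourier transform of the formula of Lions and Perthame \cite{LP}, started at time $t-s$.

We now average over the starting time. Let $0<\delta\le1$. Squaring \eqref{eq:rep}, applying the Cauchy--Schwarz inequality and averaging over $s\in[0,\delta]$, we get
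\[
|\hat\rho(t,\xi)|^2\le\frac2\delta\int_0^\delta\Big(|\tilde f|^2+\delta^4|\xi|^2|\tilde G|^2\Big)(t-s,\xi,s\xi)\,ds .
\]
Integrate over $t\in[0,T]$ and, for fixed $s$, take $t-s\in[-1,T]$ as the new time variable. This yields
\begin{equation}\label{eq:avg}
\int_0^T|\hat\rho(t,\xi)|^2dt\le2\int_{-1}^T\Big(I_\xi[f(t)]+\delta^4|\xi|^2I_\xi[G(t)]\Big)dt,
\end{equation}
where
\[
I_\xi[g]:=\frac1\delta\int_0^\delta|\tilde g(\xi,s\xi)|^2ds .
\]

\subsection{Control of the density}\label{ssec:control}

Both terms in \eqref{eq:avg} are estimated by the following lemma.

\begin{lemma}\label{lem:line}
Let $\xi\ne0$, $R>0$ and $\delta=\ln(1+R^2)/|\xi|$. For every scalar or vector valued $g\in C_c(\R^6)$,
\[
I_\xi[g]\le4\pi^2\int_{|v|\le R}(1+|v|^2)|\hat g(\xi,v)|^2dv+2\Big(\iint_{|v|>R}|g|\,dx\,dv\Big)^2 .
\]
\end{lemma}

\begin{proof}
Choose coordinates $v=(v_1,v')\in\R\times\R^2$ with the first axis along $\xi$. Set
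\[
h(v)=\hat g(\xi,v)\mathbf 1_{|v|\le R},\qquad H(v_1)=\int_{\R^2}h(v_1,v')\,dv'.
\]
The velocities $|v|>R$ contribute at most $\iint_{|v|>R}|g|$ to $|\tilde g(\xi,s\xi)|$. The others contribute $\int e^{-is|\xi|v_1}H(v_1)\,dv_1$. Since
\[
\int_{|v'|\le R}\frac{dv'}{1+|v'|^2}=\pi\ln(1+R^2)=\pi\delta|\xi| ,
\]
Plancherel's theorem in $v_1$ and the Cauchy--Schwarz inequality in $v'$ give
\[
\int_\R\Big|\int_\R e^{-is|\xi|v_1}H(v_1)\,dv_1\Big|^2ds
=\frac{2\pi}{|\xi|}\int_\R|H|^2dv_1
\le2\pi^2\delta\int_{\R^3}(1+|v|^2)|h|^2dv .
\]
We conclude with $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
In this proof $C$ is an absolute constant. For $|\xi|\ge1$, choose
\[
R=|\xi|^{4/5},\qquad\delta=\frac{\ln(1+R^2)}{|\xi|}\le\frac R{|\xi|}\le1 .
\]
By \eqref{H} and the Cauchy--Schwarz inequality,
\[
\iint_{|v|>R}f\le\frac{A}{R^2},\qquad
\Big(\iint_{|v|>R}|G|\Big)^2\le D\iint_{|v|>R}f\le\frac{AD}{R^2}.
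\]
Apply Lemma~\ref{lem:line} to $f(t)$, and then to $G(t)$ using $1+|v|^2\le2R^2$ for $|v|\le R$:
\[
I_\xi[f]\le C\int(1+|v|^2)|\hat f|^2dv+\frac{2A^2}{R^4},\qquad
\frac{I_\xi[G]}{R^2}\le C\int|\hat G|^2dv+\frac{2AD}{R^4}.
\]
The function $R^{-4}=|\xi|^{-16/5}$ is integrable on $\{|\xi|\geq1\}$. Moreover, $f^2\le Af$ gives $\iint(1+|v|^2)f^2\le A^2$ and $\iint|G|^2\le AD$. Hence, by Plancherel's theorem in $x$,
\begin{equation}\label{eq:two}
\int_{|\xi|\ge1}I_\xi[f(t)]\,d\xi\le CA^2,\qquad
\int_{|\xi|\ge1}\frac{I_\xi[G(t)]}{R^2}\,d\xi\le CAD(t).
\end{equation}
In \eqref{eq:avg}, the coefficient of $I_\xi[G]/R^2$ is
\[
\kappa(\xi):=\delta^4|\xi|^2R^2=|\xi|^{-2/5}\ln^4\big(1+|\xi|^{8/5}\big),
\]
which tends to $0$ as $|\xi|\to\infty$. Let $N\geq1$. We use $|\hat\rho|\le A$ for $|\xi|<N$, and \eqref{eq:avg} and \eqref{eq:two} for $|\xi|\ge N$. This gives
\[
\int_0^T\norme{\rho(t)}_2^2\,dt\le CA^2\big(N^3T+1+T\big)+CA\sup_{|\xi|\ge N}\kappa(\xi)\int_0^TD(t)\,dt ,
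\]
and \eqref{eq:density} follows by taking $N=N(A,\varepsilon)$ large.
\end{proof}

\begin{remark}
Any cut-off $R=|\xi|^a$ with $\frac34<a<1$ would do. The condition $a>\frac34$ makes $R^{-4}$ integrable, and the condition $a<1$ makes $\kappa$ tend to $0$.
\end{remark}

\subsection{A Gr\"onwall inequality for all time}\label{ssec:gronwall}

Let $f$ now be a solution of the regularized system, given by Lemma~\ref{lem:reg}. Fix $k>2$ and write $M_k(t)=M_k(f(t))$. Constants depend only on $A$, $\omega$ and $k$.

Since $\Div_v(v\wedge B)=0$, Proposition~\ref{prop:density} applies with $F=E+v\wedge B$. By H\"older's inequality and Lemmas \ref{lem:HLS} and \ref{lem:interp},
\[
D\le2\int|E|^2\rho\,dx+2\omega^2M_2
\le2\norme{E}_6^2\norme{\rho}_{3/2}+2\omega^2A
\le C_1\big(1+\norme{\rho}_2^2\big).
\]
Take $\varepsilon=1/(2C_1)$ in \eqref{eq:density}. The integral of $\norme{\rho}_2^2$ is finite because $f\in C^1_c$, so it can be absorbed on the left:
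\begin{equation}\label{eq:L2}
\int_0^T\norme{\rho(t)}_2^2\,dt\le C(1+T)\qquad\text{for all }T>0 .
\end{equation}

We turn to the moment. As $v\cdot(v\wedge B)=0$, an integration by parts and Lemma~\ref{lem:interp} give the inequality of \cite{LP},
\[
M_k'=k\iint|v|^{k-2}v\cdot E\,f\,dx\,dv
\le k\norme{E}_{k+3}\norme{m_{k-1}(f)}_{\frac{k+3}{k+2}}
\le C\norme{E}_{k+3}M_k^{\frac{k+2}{k+3}} .
\]
Define $q$ by
\[
\frac1q=\frac13+\frac1{k+3}=\frac23\cdot\frac12+\frac13\cdot\frac3{k+3}.
\]
Lemma~\ref{lem:HLS}, H\"older's inequality and Lemma~\ref{lem:interp} give in turn
\[
\norme{E}_{k+3}\le C\norme{\rho}_q\le C\norme{\rho}_2^{2/3}\norme{\rho}_{\frac{k+3}3}^{1/3}
\le C\norme{\rho}_2^{2/3}M_k^{\frac1{k+3}} .
\]
Thus $M_k'\le C\norme{\rho}_2^{2/3}M_k\le C(1+\norme{\rho}_2^2)M_k$. By \eqref{eq:L2} and Gr\"onwall's lemma,
\begin{equation}\label{eq:Mk}
M_k(t)\le e^{C(1+t)}M_k(0)\qquad\text{for all }t\geq0 .
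\end{equation}

\begin{remark}
An attempt to treat the magnetic force as a source is described in \cite[Subsection 4.5]{Re1}. It fails because the source is estimated in $L^{k+3}_x$, which requires a moment of order higher than $k$. Here the force is measured in $L^2(f\,dx\,dv)$, where its magnetic part is bounded by the kinetic energy.
\end{remark}

\subsection{Propagation of moments for weak solutions}\label{ssec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By truncation and mollification, choose $f^{in}_n\in C_c^\infty(\R^6)$ such that
\[
0\le f_n^{in}\le\norme{f^{in}}_\infty,\qquad
\iint(1+|v|^{k_0})|f_n^{in}-f^{in}|\,dx\,dv\to0 .
\]
Then $M_k(f_n^{in})\to M_k(f^{in})$ for $0\le k\le k_0$. We may assume $\norme{f_n^{in}}_1\le\norme{f^{in}}_1+1$ and $M_2(f_n^{in})\le2\mathcal E_{in}+1$. Let $f_n$ solve the system regularized by $\chi_n$, with datum $f_n^{in}$. By Lemma~\ref{lem:reg}, the $f_n$ satisfy \eqref{H} with a common constant $A=A(\norme{f^{in}}_1,\norme{f^{in}}_\infty,\mathcal E_{in})$. Hence \eqref{eq:L2} and \eqref{eq:Mk} hold uniformly in $n$.

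By Lemma~\ref{lem:limit} below, a subsequence converges, weakly in $L^2(\R^6)$ at every time, to a weak solution $f$ in the required class. Moments are lower semicontinuous under this convergence, as one sees by testing against $|v|^k$ times a compactly supported cut-off. So \eqref{eq:main} follows from \eqref{H} when $k\le2$, and from \eqref{eq:Mk} when $k>2$.
\end{proof}

\section{Appendix}

The two arguments below are standard, and are included for completeness. The first follows the usual treatment of smooth interaction kernels \cite{Do}, and the second follows \cite{Ar,DL2}.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The kernel $L=-\nabla K\star\chi_n$ is smooth and bounded, with bounded derivatives. Fix $T>0$. Let $\mathcal X$ be the set of continuous fields $E$ on $[0,T]\times\R^3$ that are bounded by $\norme{L}_\infty\norme{f^{in}}_1$ and Lipschitz in $x$ with constant $\norme{\nabla L}_\infty\norme{f^{in}}_1$. It is complete for the uniform norm. For $E\in\mathcal X$, the solutions of
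\[
\dot X=V,\qquad\dot V=E(t,X)+V\wedge B(t,X),\qquad (X,V)(0)=(y,w),
\]
satisfy $|V(t)|\le|w|+t\norme{E}_\infty$. Those starting in the support of $f^{in}$ thus remain in a ball independent of $E$, on which $v\wedge B$ is Lipschitz. The formula
\[
\Phi(E)(t,x)=\iint L\big(x-X(t;y,w)\big)f^{in}(y,w)\,dy\,dw
\]
defines a map from $\mathcal X$ to itself. Gr\"onwall's lemma gives
\[
\norme{\Phi(E)(t)-\Phi(E')(t)}_\infty\le C\int_0^t\norme{E(s)-E'(s)}_\infty ds ,
\]
with $C$ depending on $n$, $T$, $B$ and $f^{in}$. So an iterate of $\Phi$ is a contraction, and $\Phi$ has a unique fixed point $E$. The derivative $\nabla_xE$ is continuous, so the flow is $C^1$. It preserves volume because its vector field is divergence free. Transporting $f^{in}$ by this flow gives a solution in $C^1_c([0,T]\times\R^6)$, with $\norme{f(t)}_1$ and $\norme{f(t)}_\infty$ constant. By uniqueness of the fixed point, these solutions define a global one.

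Let $U=K\star\chi_n\star\rho\ge0$ and $j=\int vf\,dv$. We have $M_2'=2\int E\cdot j$. Since $\partial_t\rho+\Div j=0$ and $K\star\chi_n$ is even, we also have $\frac d{dt}\int\rho U=-2\int E\cdot j$. Therefore
\[
M_2(t)\le M_2(0)+\int\rho(0)U(0)\,dx\le M_2(0)+C\norme{\rho(0)}_{6/5}^2
\]
by Lemma~\ref{lem:HLS}, and Lemma~\ref{lem:interp} bounds the last term.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f_n$ be the sequence of Subsection~\ref{ssec:end}. Along a subsequence, $f_n(t)\rightharpoonup f(t)$ in $L^2(\R^6)$ for every $t\ge0$. The limit is a weak solution of \eqref{sys} with $f(0)=f^{in}$. It satisfies \eqref{H} and belongs to $C(\R_+;L^p)\cap L^\infty(\R_+;L^p)$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
\emph{First step: the limit equation.}
By Lemmas \ref{lem:HLS} and \ref{lem:interp}, the fields $E_n$ are bounded in $L^\infty(\R_+;L^2)$. For each $\varphi\in C_c^\infty(\R^6)$, the equation then shows that the functions $t\mapsto\iint f_n\varphi$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with $f_n(t)\rightharpoonup f(t)$ in $L^2$ for all $t$. The limit is weakly continuous in time, satisfies \eqref{H}, and has $f(0)=f^{in}$.

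Fix $t$. Since $\iint_{|v|>R}f_n\le A/R^2$, both $\rho_n(t)$ and $\chi_n\star\rho_n(t)$ converge to $\rho(t)$ in distributions. Being bounded in $L^{5/3}$, they converge weakly in that space. Split $\nabla K$ at $|x|=r$. The outer part lies in $L^{5/2}$, so its contribution to $E_n(t)$ converges pointwise and boundedly. The inner part has $L^1$ norm $r$, so its contribution is $O(r)$ in $L^{5/3}$, uniformly in $n$. Hence $E_n(t)\to E(t)=-\nabla K\star\rho(t)$ in $L^1_\loc(\R^3)$. By dominated convergence, $E_n\to E$ in $L^1_\loc(\R_+\times\R^3)$. As $f_n\rightharpoonup f$ weakly-$*$ in $L^\infty$, we get $E_nf_n\to Ef$ in distributions. The other terms of the equation are linear, so $f$ is a weak solution.

\emph{Second step: continuity in time.}
Fix $T>0$. The bound \eqref{eq:L2} passes to the limit by Fatou's lemma, and $\norme{\nabla E}_2=\norme{\rho}_2$ by Plancherel's theorem. So the divergence-free field $b=(v,E+v\wedge B)$ belongs to $L^1(0,T;W^{1,1}_\loc(\R^6))$. We use the regularization theorem of DiPerna and Lions \cite[Theorem II.1]{DL2}: for such a field $b$ and a bounded solution of $\partial_tf+\Div(bf)=0$, the mollifications $f^\varepsilon$ of $f$ in $(x,v)$ satisfy
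\[
\partial_tf^\varepsilon+b\cdot\nabla f^\varepsilon=r^\varepsilon,\qquad r^\varepsilon\to0\ \text{ in }L^1(0,T;L^1_\loc).
\]
For $g=f^\varepsilon-f^{\varepsilon'}$ and $0\le\varphi\in C_c^\infty(\R^6)$, it follows that
\[
\sup_{t\le T}\iint|g(t)|\varphi\le\iint|g(0)|\varphi+\int_0^T\!\!\iint\Big(|g|\,|b\cdot\nabla\varphi|+|r^\varepsilon-r^{\varepsilon'}|\varphi\Big),
\]
and the right side tends to $0$ as $\varepsilon,\varepsilon'\to0$. Each $f^\varepsilon$ is continuous, so $f\in C([0,T];L^1_\loc)$.

Large velocities are controlled by \eqref{H}. For large positions, test the equation for $f_n$ against $\psi(x/R)$, where $0\le\psi\le1$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. In the limit $n\to\infty$ this gives
\[
\iint_{|x|>2R}f(t)\le\iint_{|x|>R}f^{in}+\frac{CAT}{R},\qquad0\le t\le T .
\]
Thus $f\in C([0,T];L^1)$. The remaining claims follow from \eqref{H} by interpolation between $L^1$ and $L^\infty$.
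\end{proof}

\end{document}
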